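\documentclass[12pt]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=false]{hyperref}

\title[Nonabelian coprime operator groups]{Fixed points of nonabelian coprime operator groups and the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{problem}[theorem]{\sc Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{abstract}
Let $m$ be a positive integer and $A$ a finite group acting coprimely on a finite group $G$. We show that if $C_G(\varphi)$ has exponent dividing $m$ for a single element $\varphi\in A$, and every $A$-invariant subgroup of prime-power order is generated by elements of order dividing $m$, then $G$ has $\{m,|A|\}$-bounded exponent. For supersoluble $A$ this determines exactly which families of centralizers control the exponent of $G$. It also solves the exponent problem for coprime Frobenius groups of automorphisms with cyclic complement and arbitrary kernel.
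\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Suppose that a finite group $A$ acts on a finite group $G$ of coprime order. Restrictions on the fixed-point subgroups $C_G(B)$, where $B\leq A$, often pass to the whole of $G$. The classical instance is that of a group $A$ of prime order with $C_G(A)=1$. Here $G$ is nilpotent by Thompson \cite{T}, and its class is bounded in terms of $|A|$ by Higman \cite{Hi}. For Lie rings, Kreknin \cite{Kr} showed that a fixed-point-free automorphism of any finite order forces solubility.

Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2} made it possible to treat the exponent in the same spirit. The basic result is due to Khukhro and Shumyatsky \cite{KS}.

\begin{theorem}
\label{KSthm}
If an elementary abelian group $A$ of order $q^2$ acts coprimely on a finite group $G$, and $C_G(a)$ has exponent dividing $m$ whenever $1\neq a\in A$, then $G$ has $\{m,q\}$-bounded exponent.
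\end{theorem}

Guralnick and Shumyatsky \cite{GS} found an analogue for the derived group, and Acciarri and Shumyatsky \cite{AS} for all terms of the derived and lower central series. These proofs depend on $A$ being abelian. Over a splitting field, the Lie algebra attached to a Sylow subgroup is spanned by common eigenvectors for $A$, and a commutator of two such vectors is again one. This yields a \emph{commutator-closed} set of ad-nilpotent elements, as required by Zelmanov's theorem on Lie algebras. For nonabelian $A$ the centralizers supply only a \emph{spanning} set of ad-nilpotent elements. That alone is not enough, since $\mathfrak{sl}_2$ has a basis of nilpotent matrices.

The main result for nonabelian $A$ is due to Khukhro, Makarenko and Shumyatsky \cite{KMS}. It does not require coprimeness.

\begin{theorem}
\label{KMSthm}
If a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ acts on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent dividing $m$, then $G$ has $\{m,|FH|\}$-bounded exponent.
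\end{theorem}

In this situation the Lie algebra is soluble by Kreknin's theorem. That fails for noncyclic $F$, and it has been an open problem whether the exponent is still bounded. Shumyatsky \cite{Sh1} settled the coprime action of the Frobenius group of order $12$. Dihedral groups and the symmetric group $S_4$ were treated in \cite{Sh2,RoS}, again in the presence of a fixed-point-free normal subgroup.

All these results belong to one question. Call a family $\cF$ of subgroups of $A$ \emph{ample} if every irreducible complex representation of $A$ has a nonzero vector fixed by some member of $\cF$. If $\cF$ is not ample, then the centralizers of its members do not control the exponent even of abelian groups (Lemma \ref{ample}).

\begin{problem}
\label{problem}
Let $\cF$ be an ample family of subgroups of a finite group $A$. Suppose that $A$ acts coprimely on a finite group $G$ and that $C_G(B)$ has exponent dividing $m$ for each $B\in\cF$. Is the exponent of $G$ necessarily $\{m,|A|\}$-bounded?
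\end{problem}

Our main theorem places no restriction on the structure of $A$ and involves the centralizer of just one element. Both of its hypotheses clearly hold in any group of exponent dividing $m$.

\begin{theorem}
\label{main}
Let $A$ be a finite group acting coprimely on a finite group $G$. Assume that
\begin{enumerate}
\item $C_G(\varphi)$ has exponent dividing $m$ for some $\varphi\in A$;
\item every $A$-invariant subgroup of $G$ of prime-power order is generated by elements of order dividing $m$.
\end{enumerate}
Then $G$ has $\{m,|A|\}$-bounded exponent.
\end{theorem}

\begin{theorem}
\label{families}
Problem \ref{problem} has a positive answer if $\cF$ contains a cyclic subgroup. It also has a positive answer, for every ample family, if $A$ is supersoluble.
\end{theorem}

Thus, for supersoluble $A$, a family of centralizers controls the exponent of all finite groups of coprime order if and only if it does so for the abelian ones. For Frobenius groups we can allow any kernel, and the kernel may have fixed points.

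\begin{corollary}
\label{frobenius}
Let $FH$ be a Frobenius group with kernel $F$ and cyclic complement $H$, acting coprimely on a finite group $G$. If $C_G(F)$ and $C_G(H)$ have exponent dividing $m$, then $G$ has $\{m,|FH|\}$-bounded exponent.
\end{corollary}

Coprimeness cannot be dropped here, even when $C_G(F)=1$ (Example \ref{example}). We have not been able to solve Problem \ref{problem} in full. In particular, Frobenius groups with noncyclic complement remain open.

The results above follow from an extension of the restricted Burnside theorem for $p$-groups, which is the case $\varphi=1$ of the next statement.

\begin{theorem}
\label{pgroups}
Let $G$ be a finite $d$-generator $p$-group with an automorphism $\varphi$ of order $n$ prime to $p$. Assume that $C_G(\varphi)$ has exponent dividing $m$ and that each term $\gamma_i(G)$ of the lower central series is generated by elements of order dividing $m$. Then the order of $G$ is $\{d,m,n\}$-bounded.
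\end{theorem}

The new ingredient is Proposition \ref{nakayama}, a form of Nakayama's lemma modulo finite-dimensional modules. It holds for nil Lie algebras with a polynomial identity, and does not require finite generation. In Section \ref{automorphism} we use it to run Kreknin's argument when the fixed points act as nilpotent operators instead of vanishing; for finite-dimensional algebras such a variant goes back to Winter \cite{Wi}. Zelmanov's theorem is then needed only for the action of the fixed points, where a commutator-closed set is at hand. The passage from groups to Lie algebras and back, in Section \ref{proof}, follows \cite{KS}. Section \ref{consequences} contains the applications.

A quantity is called $\{a,b,\dots\}$-bounded if it has an upper bound depending on $a,b,\dots$ alone. Our bounds come from a compactness argument and are not explicit.

\section{Preliminary Results}
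\label{preliminary}

The first lemma lists standard properties of coprime actions (see \cite[Section 8.2]{KuSt}).

\begin{lemma}
\label{coprime}
Let $A$ be a finite group acting coprimely on a finite group $G$.
\begin{enumerate}
\item $C_{G/N}(A)=C_G(A)N/N$ for each $A$-invariant normal subgroup $N$;
\item $G$ has an $A$-invariant Sylow $p$-subgroup for each prime $p$;
\item $G=[G,A]C_G(A)$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{ample}
Let $\cF$ be a family of subgroups of a finite group $A$, and let $p$ be a prime not dividing $|A|$.
\begin{enumerate}
\item If $\cF$ is ample, then every finite $p$-group $P$ acted on by $A$ is generated by the subgroups $C_P(B)^a$ with $B\in\cF$ and $a\in A$.
\item If $\cF$ is not ample, then $A$ acts on finite abelian $p$-groups $P$ of arbitrarily large exponent so that $C_P(B)=1$ for all $B\in\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
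(1) By Lemma \ref{coprime}(1) we may factor out $\Phi(P)$ and regard $P$ as an $\F_pA$-module. The given subgroups generate a submodule, which has an $A$-invariant complement $U$. No member of $\cF$ fixes a nonzero vector of $U$. The Brauer character of $U$ is an ordinary character, and the corresponding complex representation has fixed spaces of the same dimensions. Since $\cF$ is ample, $U=0$.

(2) Choose an irreducible character affording no fixed vectors for any $B\in\cF$. Its Galois conjugates have the same property, and a multiple of their sum is afforded by a $\mathbb ZA$-lattice $X\neq0$. Then $\sum_{b\in B}b$ annihilates $X$ for each $B\in\cF$. As $p$ does not divide $|B|$, the groups $X/p^kX$ are as required.
\end{proof}

A finite $p$-group $K$ is \emph{powerful} if $K'\leq K^p$ for odd $p$, or $K'\leq K^4$ for $p=2$. Part (1) of the next lemma is \cite[Corollary 2.8]{DDMS}, and part (2) is proved in \cite{FA}.

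\begin{lemma}
\label{powerful}
Let $K$ be a powerful $p$-group.
\begin{enumerate}
\item If $K$ has $r$ generators, then it is a product of $r$ cyclic subgroups.
\item The elements of $K$ of order dividing $p^e$ generate a subgroup of exponent dividing $p^{e+1}$.
\end{enumerate}
\end{lemma}

\section{Lie-theoretic tools}
\label{tools}

An element $x$ of a Lie algebra $L$ is \emph{ad-nilpotent} of index at most $e$ if $(\operatorname{ad}x)^e=0$ on $L$. The algebra is \emph{PI} if it satisfies a nonzero polynomial identity. It then satisfies a multilinear one. The left-normed commutators beginning with $x_0$ form a basis of the multilinear Lie polynomials in $x_0,\dots,x_s$. So, after scaling and renumbering, the identity reads
\begin{equation}
\label{identity}
[x_0,x_1,\dots,x_s]=\sum_{1\neq\sigma\in S_s}c_\sigma[x_0,x_{\sigma(1)},\dots,x_{\sigma(s)}].
\end{equation}
We rely on two deep theorems.

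\begin{theorem}[Zelmanov \cite{Z3}]
\label{zelmanov}
Let $L$ be a PI Lie algebra generated by a finite set $X$. If all elements of $X$ and all commutators in them are ad-nilpotent, then $L$ is nilpotent.
\end{theorem}

\begin{theorem}[Bahturin and Zaicev \cite{BZ}]
\label{bahturin}
Let $\varphi$ be an automorphism of a Lie algebra $L$, of finite order not divisible by the characteristic. If $C_L(\varphi)$ is PI, then so is $L$.
\end{theorem}

Now let $G$ be a finite $p$-group and put $D_i=\prod_{jp^k\geq i}\gamma_j(G)^{p^k}$. Commutation makes $\bigoplus_iD_i/D_{i+1}$ a Lie algebra over $\F_p$. The subalgebra generated by $D_1/D_2$ is denoted by $L_p(G)$. Its component of degree $i$ is
\begin{equation}
\label{component}
L_i=\gamma_i(G)D_{i+1}/D_{i+1}.
\end{equation}
We need three facts about this construction, all of which are collected in \cite[Section 5]{AS}. The first is due to Lazard, the second to Wilson and Zelmanov \cite{WZ}, and the third is a finite version, proved in \cite{KS}, of Lazard's criterion \cite{La} for analyticity.

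\begin{lemma}
\label{lazard}
Let $G$ be a finite $p$-group.
\begin{enumerate}
\item If $x\in D_i$ and $x^m=1$, then $xD_{i+1}$ is ad-nilpotent of index at most $m$.
\item If $C\leq G$ has exponent dividing $m$, then the subalgebra $\bigoplus_i(C\cap D_i)D_{i+1}/D_{i+1}$ satisfies a nonzero multilinear identity depending only on $p$ and $m$.
\item If $G$ has $d$ generators and $L_p(G)$ is nilpotent of class $c$, then $G$ has a powerful characteristic subgroup of $\{c,d,p\}$-bounded index.
\end{enumerate}
\end{lemma}

\section{A finiteness result for modules}
\label{modules}

In this section and the next, a \emph{graded} space, algebra or module has the form $M=\bigoplus_{i\geq1}M_i$ with all $M_i$ finite-dimensional. Elements of the $M_i$ are called homogeneous, and we write $M_{\geq N}=\bigoplus_{i\geq N}M_i$. A graded subspace of $M$ is \emph{large} if it has finite codimension or, equivalently, contains some $M_{\geq N}$.

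If $M$ is a right module over a Lie algebra $P$, then $MP^j$ denotes the span of the products $vy_1\cdots y_j$ with $v\in M$ and $y_i\in P$. We write $M\rtimes P$ for the split extension in which $M$ is an abelian ideal.

\begin{proposition}
\label{nakayama}
Let $P$ be a graded Lie algebra and $M$ a graded $P$-module. Assume that
\begin{enumerate}
\item every homogeneous element of $P$ acts on $M$ as a nilpotent operator;
\item $M\rtimes P$ is PI;
\item $MP^j$ is large in $M$ for every $j$.
\end{enumerate}
Then $M$ is finite-dimensional.
\end{proposition}

If $P$ is finitely generated, this follows at once from Theorem \ref{zelmanov}. We shall see that otherwise infinitely many generators act in a triangular pattern, which no identity permits. The end of the proof is a version of the staircase argument for matrix algebras; a similar idea underlies Ab\'ert's criterion \cite{Ab} for a permutation group to satisfy no law.

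\begin{proof}
Suppose that $M$ is infinite-dimensional, and let \eqref{identity} be an identity of $M\rtimes P$. Put $V_j=MP^j/MP^{j+1}$ for $j\geq0$ and $V=\bigoplus_jV_j$. Each $V_j$ is finite-dimensional by (3). It is also nonzero, since otherwise the large subspace $MP^j$ would equal $\bigcap_iMP^i=0$. Every $y\in P$ induces an operator on $V$ that maps $V_j$ to $V_{j+1}$, and the images of $V_j$ under these operators span $V_{j+1}$.

Consider the subspaces $U=\bigoplus_j(U\cap V_j)$ that are invariant under these operators and contain no $V_j$. Since the $V_j$ are finite-dimensional, Zorn's lemma provides a maximal such $U$. Set $W=V/U=\bigoplus_jW_j$, so that every $W_j$ is nonzero. Let $S$ be the space of operators induced on $W$ by $P$, and $S_i$ the subspace induced by $P_i$. By the maximality of $U$,
\begin{equation}
\label{justinfinite}
\text{if $0\neq v\in W_a$, then $vS^{b-a}=W_b$ for all sufficiently large $b$.}
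\end{equation}

Let $Q$ be the Lie algebra of operators on $W$ generated by $S$. A commutator of weight $c$ in elements of $S$ maps $W_j$ to $W_{j+c}$, and is induced by the corresponding commutator in $P$. This has two consequences. First, by (1), every commutator in elements of $\bigcup_iS_i$ is a nilpotent operator. Second, $W\rtimes Q$ satisfies \eqref{identity}, because a multilinear identity need only be checked on such commutators and on elements of the $W_j$.

We claim that $S_i\neq0$ for infinitely many $i$. If not, $W\rtimes Q$ is generated by a finite set, namely bases of $W_0$ and of the $S_i$. A commutator in these generators is either an element of $W$ or a nilpotent operator in $Q$. In both cases it is ad-nilpotent on $W\rtimes Q$. Theorem \ref{zelmanov} then shows that $W\rtimes Q$ is nilpotent, whence $W_j=W_0S^j=0$ for large $j$. This contradiction proves the claim.

For a fixed $l$, hypothesis (3) gives $MP_i\subseteq MP^{l+1}$ for all large $i$. For these $i$ the space $S_i$ annihilates $W_0,\dots,W_{l-1}$. Hence
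\begin{equation}
\label{late}
\text{for each $l$ some nonzero $y\in S$ annihilates $W_0,\dots,W_{l-1}$.}
\end{equation}

Next we prove the following statement.
\begin{equation}
\label{step}
\begin{aligned}
&\text{If $0\neq v\in W_a$, then there is a commutator $z$ in elements of $S$}\\
&\text{such that $vz\neq0$ and $W_jz=0$ for all $j<a$.}
\end{aligned}
\end{equation}
Using \eqref{justinfinite}, choose $l\geq a$ so that $vS^{b-a}=W_b$ for all $b\geq l$, and take $y$ as in \eqref{late}. Let $b$ be the least index with $W_by\neq0$, and put $c=b-a$. Since $b\geq l$, there are $s_1,\dots,s_c\in S$ with $vs_1\cdots s_cy\neq0$. Set
$$
z=[s_1,[s_2,\dots,[s_c,y]\dots]],
$$
with $z=y$ if $c=0$. Expanding the brackets, we write $z$ as $s_1\cdots s_cy$ plus a combination of words in which $y$ is preceded by fewer than $c$ letters. The latter words annihilate $W_a$, because $y$ annihilates $W_j$ for $j<b$. Thus $vz=vs_1\cdots s_cy\neq0$. For the same reason all the words annihilate $W_j$ when $j<a$. This proves \eqref{step}.

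Now take any nonzero $v_0\in W_0$. For $k=1,\dots,s$ in turn, let $z_k$ be given by \eqref{step} for the vector $v_{k-1}$, and put $v_k=v_{k-1}z_k$. Then $0\neq v_k\in W_{a_k}$, where $0=a_0<a_1<\dots<a_s$. In particular $v_0z_1\cdots z_s\neq0$.

Let $\sigma$ be a nontrivial permutation and $k$ the least index that it moves. Then $\sigma(k)>k$, so $a_{k-1}<a_{\sigma(k)-1}$. Consequently
$$
v_0z_{\sigma(1)}\cdots z_{\sigma(k)}=v_{k-1}z_{\sigma(k)}=0.
$$
So the substitution $x_0=v_0$, $x_k=z_k$ makes the right-hand side of \eqref{identity} zero and the left-hand side nonzero. This is the final contradiction.
\end{proof}

\section{Lie algebras with an automorphism}
\label{automorphism}

Throughout this section $L$ is a graded Lie algebra over $\F_p$, and $\varphi$ is an automorphism of $L$ preserving each $L_i$, with $\varphi^n=1$ and $n$ prime to $p$. We assume that
\begin{equation}
\label{hypothesis}
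\begin{aligned}
&\text{$C_L(\varphi)$ is PI, and all its homogeneous elements}\\
&\text{are ad-nilpotent on $L$.}
\end{aligned}
\end{equation}

\begin{theorem}
\label{lie}
If every term $L^{(k)}$ of the derived series has finite codimension, then $L$ is finite-dimensional.
\end{theorem}

\begin{proof}
Let $\omega$ be a primitive $n$th root of unity and put $\overline L=L\otimes\F_p[\omega]$. By Theorem \ref{bahturin}, $L$ satisfies a multilinear identity, and hence so does $\overline L$. Observe that
\begin{equation}
\label{derived}
\text{if $K$ is a large subalgebra of $\overline L$, then $[K,K]$ is large.}
\end{equation}
Indeed, $\overline L^{(k)}\subseteq\overline L_{\geq2^k}\subseteq K$ for some $k$, and so $[K,K]$ contains $\overline L^{(k+1)}$. The same holds for subalgebras of $L$.

Let $E(N,j)$ be the $\omega^j$-eigenspace of $\varphi$ on $\overline L_{\geq N}$. Following Kreknin, we consider the subalgebras
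$$
H(N,k)=\langle E(N,0),E(N,1),\dots,E(N,k)\rangle,\qquad 0\leq k\leq n-1.
$$
They are graded and $\varphi$-invariant. We show by descending induction on $k$ that $H(N,k)$ is large for every $N$. This is clear for $k=n-1$, since $H(N,n-1)=\overline L_{\geq N}$.

Suppose that it holds for some $k\geq1$. Fix $N$ and put
$$
H=H(N,k-1),\quad P=C_L(\varphi)_{\geq N},\quad M=E(N,k)/(E(N,k)\cap H).
$$
The space $E(N,0)$ is spanned over $\F_p[\omega]$ by $P$ and lies in $H$. Therefore $M$ is a graded $P$-module, which we regard as a space over $\F_p$. Conditions (1) and (2) of Proposition \ref{nakayama} hold, by \eqref{hypothesis} and the multilinear identity of $\overline L$. Let us verify (3).

Take any $N'\geq N$ and let $K=H(N',k)$. As $K$ is spanned by left-normed commutators in its generators,
$$
[K,K]=\sum_{j=0}^k[K,E(N',j)].
$$
Hence the $\omega^k$-eigenspace of $[K,K]$ is contained in
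$$
\sum_{j=0}^k[E(N',k-j),E(N',j)].
$$
The summands with $0<j<k$ lie in $E(N,k)\cap H$. Those with $j=0$ and $j=k$ lie in $[E(N',k),P]$. So the image in $M$ of the $\omega^k$-eigenspace of $[K,K]$ is contained in $M_{\geq N'}P$. Now $K$ is large by induction, and $[K,K]$ is large by \eqref{derived}. It follows that $M_{\geq N'}P$ is large in $M$.

Since $N'\geq N$ was arbitrary, $MP^{j+1}$ is large whenever $MP^j$ is large. Thus (3) holds, and Proposition \ref{nakayama} shows that $M$ is finite-dimensional. This means that $E(N',k)\subseteq H$ for some $N'\geq N$. Then $H$ contains $H(N',k)$ and is therefore large. The induction is complete.

For $k=0$ we conclude that $C=C_L(\varphi)$ is large in $L$. For each $N$ the space $[L_{\geq N},C]$ contains $[C_{\geq N},C_{\geq N}]$, which is large by \eqref{derived}. So Proposition \ref{nakayama} applies once more, to the $C$-module $L$, and shows that $L$ is finite-dimensional.
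\end{proof}

We can now replace the commutator-closed set in Zelmanov's theorem by a spanning set.

\begin{corollary}
\label{spanned}
If $L$ is generated by $L_1$ and each $L_i$ is spanned by ad-nilpotent elements, then $L$ is finite-dimensional.
\end{corollary}

\begin{proof}
By Theorem \ref{lie} it suffices to show that if $I$ is a large ideal of $L$, then $[I,I]$ is large. Choose $N$ with $L_{\geq N}\subseteq I$. Since $L_{i+1}=[L_i,L_1]$ for all $i$, the ideal $I$ is generated by its components of degree at most $N$. Hence $I/[I,I]$ is a finitely generated module over $L/I$.

The finite-dimensional algebra $L/I$ has a basis $b_1,\dots,b_r$ consisting of images of ad-nilpotent elements. Its enveloping algebra is spanned by the ordered monomials $b_1^{e_1}\cdots b_r^{e_r}$, and only finitely many of these act as nonzero operators on $I/[I,I]$. So $I/[I,I]$ is finite-dimensional.
\end{proof}

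\section{Proof of the main result}
\label{proof}

We first bound the class of the associated Lie algebra.

\begin{lemma}
\label{class}
Under the hypotheses of Theorem \ref{pgroups}, the nilpotency class of $L_p(G)$ is $\{d,m,n\}$-bounded.
\end{lemma}

\begin{proof}
We may assume that $G\neq1$. Then $p$ divides $m$, so we can fix $p$ along with $d$, $m$ and $n$. The algebra $L=L_p(G)$, with the automorphism induced by $\varphi$, has the following properties.
\begin{itemize}
\item[(a)] $L$ is generated by $L_1$, and $\dim L_1\leq d$.
\item[(b)] Each $L_i$ is spanned by ad-nilpotent elements of index at most $m$.
\item[(c)] Every homogeneous element of $C_L(\varphi)$ is ad-nilpotent on $L$ of index at most $m$.
\item[(d)] $C_L(\varphi)$ satisfies a fixed nonzero multilinear identity $f\equiv0$.
\end{itemize}
Indeed, (a) is clear, and (b) follows from \eqref{component} and Lemma \ref{lazard}(1). By Lemma \ref{coprime}(1), every homogeneous element of $C_L(\varphi)$ is the image of an element of $C_G(\varphi)$. So (c) and (d) follow from parts (1) and (2) of Lemma \ref{lazard}.

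Suppose that the classes of these algebras are unbounded. For each $c$ there are only finitely many isomorphism types of graded truncations $L/L_{\geq c+1}$ together with their automorphisms. By K\"onig's lemma there is a graded Lie algebra $\Lambda$, with an automorphism $\varphi$ satisfying $\varphi^n=1$, such that every $\Lambda_c$ is nonzero and each truncation of $(\Lambda,\varphi)$ is isomorphic to a truncation of one of the pairs $(L,\varphi)$.

Properties (a), (c) and (d) can be checked on truncations, so they hold in $\Lambda$. For (b), fix $i$. For $c\geq i$ let $X_c$ be the set of $x\in\Lambda_i$ such that $(\operatorname{ad}x)^m=0$ on $\Lambda/\Lambda_{\geq c+1}$. The sets $X_c$ are finite, decrease with $c$, and each of them spans $\Lambda_i$. Their intersection is one of them, so (b) holds in $\Lambda$ too.

By Corollary \ref{spanned}, $\Lambda$ is finite-dimensional, a contradiction.
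\end{proof}

\begin{proof}[Proof of Theorem \ref{pgroups}]
Again we may assume that $p$ divides $m$. By Lemmas \ref{class} and \ref{lazard}(3), $G$ has a powerful characteristic subgroup $K$ of $\{d,m,n\}$-bounded index. Hence $\gamma_i(G)\leq K$ for some $\{d,m,n\}$-bounded $i$. Since $\gamma_i(G)$ is generated by elements of order dividing $m$, Lemma \ref{powerful}(2) shows that its exponent divides $pm$.

Each factor $\gamma_j(G)/\gamma_{j+1}(G)$ has exponent dividing $m$, so the exponent of $G$ divides $pm^i$. Finally, $K$ has at most $d|G:K|$ generators. By Lemma \ref{powerful}(1) its order is $\{d,m,n\}$-bounded, and so is that of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be a prime dividing $|G|$, and let $P$ be an $A$-invariant Sylow $p$-subgroup of $G$. Hypothesis (2) shows that $p$ divides $m$. It is therefore enough to bound the order of an element $x\in P$.

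The subgroup $Y=\langle x^a\mid a\in A\rangle$ is an $A$-invariant $p$-group with at most $|A|$ generators. All the terms $\gamma_i(Y)$ are $A$-invariant, and hence are generated by elements of order dividing $m$. The automorphism induced on $Y$ by $\varphi$ has order dividing $|A|$, and its centralizer has exponent dividing $m$. By Theorem \ref{pgroups} the order of $Y$ is $\{m,|A|\}$-bounded.
\end{proof}

\section{Some consequences}
\label{consequences}

\begin{proof}[Proof of Theorem \ref{families}]
By Lemma \ref{ample}(1), hypothesis (2) of Theorem \ref{main} holds in the setting of Problem \ref{problem}. If $\cF$ contains a cyclic subgroup $\langle\varphi\rangle$, then hypothesis (1) holds as well, and the first assertion follows.

Now let $A$ be supersoluble and use induction on $|A|$. If $A=1$, then $\cF=\{1\}$ and there is nothing to prove. Otherwise $A$ has a normal subgroup $N=\langle\varphi\rangle$ of prime order. The subgroups $BN/N$, with $B\in\cF$, form an ample family in $A/N$. The group $A/N$ acts coprimely on $C_G(N)$, and the fixed points of $BN/N$ there lie in $C_G(B)$. By induction the exponent $m_1$ of $C_G(\varphi)=C_G(N)$ is $\{m,|A|\}$-bounded. It remains to apply Theorem \ref{main} with $mm_1$ in place of $m$.
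\end{proof}

Theorem \ref{families} also settles Problem \ref{problem} for the groups $A_4$, $S_4$ and $A_5$. Each has an irreducible representation by rotations of $3$-space, in which only cyclic subgroups fix a nonzero vector. So every ample family contains a cyclic subgroup.

\begin{proof}[Proof of Corollary \ref{frobenius}]
An irreducible complex representation of $FH$ that is nontrivial on $F$ is induced from $F$ (see \cite[Theorem 6.34]{Is}). Its restriction to $H$ is then free and has a nonzero fixed vector. Thus $\{F,H\}$ is ample, and Theorem \ref{families} applies.
\end{proof}

Theorem \ref{main} has content even when $A$ is cyclic. Rodrigues and Shumyatsky \cite{RS} proved the next result under the stronger assumption that each of the elements in question lies in a $\varphi$-invariant subgroup of exponent dividing $m$.

\begin{corollary}
Let $\varphi$ be a coprime automorphism of order $n$ of a finite group $G$. If all elements of $C_G(\varphi)$, and all elements $g^{-1}g^\varphi$ with $g\in G$, have order dividing $m$, then $G$ has $\{m,n\}$-bounded exponent.
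\end{corollary}

\begin{proof}
By Lemma \ref{coprime}(3) every $\varphi$-invariant subgroup is generated by elements of these two kinds. Apply Theorem \ref{main} with $A=\langle\varphi\rangle$.
\end{proof}

Mazurov \cite[Problem 17.72(b)]{Kou} asked whether the bound in Theorem \ref{KMSthm} can be made independent of $|F|$ when $GF$ is also a Frobenius group. In that situation $G$ is nilpotent and $H$ is cyclic. We do not settle his question, but for coprime actions we can trade $|F|$ for the number of generators.

\begin{corollary}
Under the hypotheses of Corollary \ref{frobenius}, suppose that $G$ is nilpotent and has $d$ generators. Then the order of $G$ is $\{d,m,|H|\}$-bounded.
\end{corollary}

\begin{proof}
Let $P\neq1$ be a Sylow $p$-subgroup of $G$. It is $FH$-invariant and has $d$ generators. Since $\{F,H\}$ is ample, Lemma \ref{ample}(1) shows that each $\gamma_i(P)$ is generated by elements of order dividing $m$. In particular $p$ divides $m$. Now apply Theorem \ref{pgroups} to $P$ and a generator of $H$.
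\end{proof}

We end with an example showing that two of our hypotheses are needed.

\begin{example}
\label{example}
Let $p$ be an odd prime, $k\geq2$ and $R=\F_p[t]/(t^k)$. Let $G_i$ be the group of matrices in $SL_2(R)$ congruent to $1$ modulo $t^i$, and put $G=G_1$. The element $\operatorname{diag}(1+t,(1+t)^{-1})$ has order at least $k$, so the exponent of $G$ is unbounded as $k$ grows.

For $1\leq i<k$ we have $G_i/G_{i+1}\cong\mathfrak{sl}_2(\F_p)$. This Lie algebra is perfect, so $\gamma_i(G)=G_i$ and $G$ has three generators. It is also spanned by matrices $X$ with $X^2=0$. Hence $\gamma_i(G)$ is generated by the elements $1+t^jX$ with $j\geq i$, which have order dividing $p$.

The group $PSL_2(p)$ acts on $G$ by conjugation. Let $F$ be the four-group that is the image of a quaternion subgroup of order $8$ in $SL_2(p)$. That subgroup spans the full matrix algebra, so $C_G(F)$ consists of scalar matrices and is trivial. Thus Theorem \ref{pgroups} becomes false if $\langle\varphi\rangle$ is replaced by a noncyclic group of automorphisms.

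Finally, let $p=3$. Then $PSL_2(3)=FH$ is the Frobenius group of order $12$, where $H$ is generated by the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The group $C_G(H)$ consists of upper unitriangular matrices and has exponent $3$, while $C_G(F)=1$. So coprimeness cannot be omitted from Theorem \ref{pgroups} or from Corollary \ref{frobenius}.
\end{example}

\end{document}
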